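\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rk}[Thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Aff}{Aff}

\begin{document}

\begin{center}
{\Large\bfseries Discrete convex analysis on Euclidean buildings.\\[2mm]
The conjugacy theorem}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\bigskip
\hrule
\medskip
{\small
\noindent{\bf Abstract:}
Murota's conjugacy theorem says that the Legendre transform exchanges L-convex and M-convex functions on $\Z^n$. L-convex functions make sense on any Euclidean building, and Iwamasa has asked for a conjugate class and a conjugacy theorem in that setting. We solve this problem. The dual space is the cone of finite sums of horofunctions.

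We first characterize the conjugates of L-convex functions on a Euclidean building of arbitrary type. We then show that in type A, for integer-valued functions, the characterization becomes an exchange axiom. For instance, increasing L-convex functions of degree $r$ on the lattices of a vector space $V$ over a discretely valued field correspond bijectively to symmetric functions on $V^r$ which are seminorms in each variable and satisfy the valuated exchange inequality.

\medskip
\noindent{\bf AMS classification (2020):} 90C27, 51E24, 52A41, 05B35.
}
\medskip
\hrule

\tableofcontents

\section*{Introduction}

\textbf{1.} Discrete convex analysis deals with two classes of functions on $\Z^n$. The L-convex functions are defined by submodularity, and the M-convex functions by an exchange axiom. The central theorem of the subject, due to Murota \cite[Theorem 8.12]{Mu}, states that the Legendre transform is a bijection between the two classes. It extends the equivalence between the rank axioms and the basis axioms of a matroid.

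An L-convex function on $\Z^n$ is essentially a convex function on the Coxeter complex of type $\widetilde{A}_{n-1}$ which is affine on each simplex. Hirai extended this notion to Euclidean buildings, where it governs multiflow problems and the degree of non-commutative determinants \cite{Hi1,Hi2}. The other half of the theory has remained confined to a single apartment. Iwamasa \cite{Iw} recently developed L-convexity, M-convexity and their conjugacy for the Coxeter complexes of classical type. He poses there the problem of identifying a conjugate class for L-convex functions on Euclidean buildings, and of proving a conjugacy theorem for them.

The difficulty is that a thick building has no dual vector space. A natural substitute for linear forms is given by \emph{horofunctions}, that is, functions $c-\lambda b$ where $b$ is a Busemann function, $\lambda\geqslant 0$ and $c\in\R$. Legendre transforms based on them were introduced in \cite{Hi5} and \cite{BCM}. But the resulting conjugates need not even be convex. Let $f$ be the function on a tree which is $0$ at a vertex $x$ and $+\infty$ elsewhere. Let $A$ be a line at distance $\rho>0$ from $x$, and let $x'$ be the projection of $x$ to $A$. On the horofunction extending an affine function $\ell$ of slope $t$ on $A$, the conjugate of $f$ takes the value $\ell(x')-\rho|t|$.

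\medskip
\textbf{2.} We take as dual space of a Euclidean building $X$ the convex cone $\cD$ of all \emph{finite sums} of horofunctions, whose centers need not lie in a common apartment. For functions $f$ on $X$ and $g$ on $\cD$ we set
$$f^*(D)=\sup_{x\in X}\big(D(x)-f(x)\big),\qquad g^*(x)=\sup_{D\in\cD}\big(D(x)-g(D)\big).$$
In Definition \ref{def.M} we define M-convex functions on $\cD$, without reference to functions on $X$. There are two main axioms. One is flat M-convexity of a limit of $g$ attached to each apartment. The other is an ultrametric inequality, which ties the apartments together. The following statement is Theorem \ref{thm.general}.

\medskip
\noindent\emph{\textbf{Theorem 1}} --- \emph{Let $X$ be a Euclidean building of any type. The transforms $f\mapsto f^*$ and $g\mapsto g^*$ are mutually inverse bijections between L-convex functions on $X$ and M-convex functions on $\cD$.}

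\medskip
\textbf{3.} In type A, the setting of Murota's theorem, much more is true. The conjugate of an integer-valued function satisfies the ordinary exchange axiom in all its variables at once. We state the result here for the building of a vector space.

Let $K$ be a field with a discrete valuation $\val$, valuation ring $\cO$ and uniformizer $\pi$, and let $V=K^n$. An $\cO$-lattice $L\subset V$ defines the norm $|v|_L=\min\{k\in\Z\,;\ \pi^kv\in L\}$, written additively. More generally, a \emph{seminorm} is a function $N:V\to\Z\cup\{-\infty\}$ such that $N(av)=N(v)-\val(a)$ and $N(v+w)\leqslant\max(N(v),N(w))$. A function $f\not\equiv+\infty$ from lattices to $\Z\cup\{+\infty\}$ is \emph{L-convex of degree $r$} if
$$f(L+M)+f(L\cap M)\leqslant f(L)+f(M),\qquad f(\pi^{-1}L)=f(L)+r .$$
An \emph{M-form of degree $r$} is a symmetric function $\omega:V^r\to\Z\cup\{-\infty\}$ which is a seminorm in each variable and satisfies
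\begin{multline*}
\omega(S,u_1,\dots,u_k)+\omega(S,w_1,\dots,w_k)\\
\leqslant\max_j\big(\omega(S,w_j,u_2,\dots,u_k)+\omega(S,w_1,\dots,w_{j-1},u_1,w_{j+1},\dots,w_k)\big)
\end{multline*}
for all $1\leqslant k\leqslant r$, all $S\in V^{r-k}$ and all vectors $u_i,w_i$. We prove the following (Theorems \ref{thm.monotone} and \ref{thm.typeA}).

\medskip
\noindent\emph{\textbf{Theorem 2}} ---
\begin{itemize}
\item[(i)] \emph{The formulas}
$$\omega(v_1,\dots,v_r)=\inf_L\Big(f(L)+\sum_i|v_i|_L\Big),\qquad f(L)=\max_{v_i\in L}\omega(v_1,\dots,v_r)$$
\emph{are mutually inverse bijections between increasing L-convex functions of degree $r$ and M-forms of degree $r$ which are not identically $-\infty$.}
\item[(ii)] \emph{Arbitrary L-convex functions of degree $r$ correspond bijectively to sequences of M-forms $\omega_d$ of degrees $r+nd\geqslant0$, not all identically $-\infty$, such that}
$$\omega_d(S)=\inf_{B\ \mathrm{basis\ of}\ V}\big(\omega_{d+1}(S,B)+\val\det B\big).$$
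\end{itemize}

\medskip
The proof applies to every building of type $\widetilde{A}_{n-1}$, including trees and exotic buildings of type $\widetilde{A}_2$. It also yields a min-max theorem of Fenchel type (Theorem \ref{thm.fenchel}). We do not claim an exchange inequality outside type A. There the flat ingredient of Theorem 1 is a polyhedral condition on each apartment. In type C we show that it too holds in all variables at once (Proposition \ref{prop.typeC}).

\medskip
\textbf{4.} Several ingredients come from earlier work. Weighted sums of Busemann functions were studied by Kapovich, Leeb and Millson \cite{KLM}. The exchange inequality is that of Dress and Wenzel \cite{DW} and of Murota. The lattices spanned by rescalings of a finite set of vectors form the membranes used in \cite{JSY}, and Hirai \cite{Hi4} uses rays as coordinates on an abstract lattice. Passing from a submodular function on subspaces to a matroid on vectors goes back to Edmonds \cite{Ed}. Jany's projectivization of a $q$-matroid \cite{Ja} is of this kind, and is the closest precursor of Theorem 2\,(i) known to us. It involves no valuation.

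\medskip
\textbf{Conventions.} A Euclidean building is the geometric realization of a building whose Coxeter group is a finite product of irreducible affine Weyl groups. It carries its CAT(0) metric and its complete system of apartments. It need not be thick or locally finite. \emph{Increasing} means non-decreasing. The domain $\dom f$ of a function is the set where it is finite.

\medskip
\textbf{Structure of the paper.} Section 1 collects the geometric facts we need. Section 2 defines M-convexity and proves Theorem 1. Section 3 proves Theorem 2 and does not depend on the first two. Section 4 contains the min-max theorem, two examples and the complement on type C.

\section{Horofunctions and L-convex functions}

In this section and the next, $X$ is a Euclidean building of dimension $n\geqslant 1$. We refer to \cite{AB}, \cite{BH} and \cite{KL} for background.

\medskip
\noindent\textbf{(1.1)} Each point $\xi$ at infinity has a Busemann function $b_\xi$, which is convex, $1$-Lipschitz and well defined up to a constant. The first variation formula and convexity give
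\begin{equation}\label{eq.firstvar}
b_\xi(y)-b_\xi(x)\geqslant-d(x,y)\cos\angle_x(y,\xi)\qquad(y\neq x).
\end{equation}
A \emph{horofunction} is a function $c-\lambda b_\xi$ with $c\in\R$ and $\lambda\geqslant0$. We write $\cD$ for the cone of functions on $X$ which are finite sums of horofunctions. They are concave and Lipschitz.

Let $A$ be an apartment, and let $\Aff(A)$ be the space of affine functions on $A$. Each $\ell\in\Aff(A)$ extends to a unique horofunction $\widetilde\ell$ which is constant or has its center in the boundary of $A$. One has $\widetilde\ell=\ell\circ\rho$, where $\rho:X\to A$ is the retraction from a chamber at infinity of $A$ containing this center. The retraction $\rho$ maps each cell isomorphically onto a cell and preserves types. We let $\cD(A)\subset\cD$ be the cone generated by the functions $\widetilde\ell$. Its elements are affine on $A$.

Choose orthonormal affine coordinates $x_1,\dots,x_n$ on $A$. Let $e_1,\dots,e_{2n}$ be the horofunctions extending $\pm x_1,\dots,\pm x_n$, and set
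$$\delta_A=e_1+\dots+e_{2n}\in\cD(A).$$
This function vanishes on $A$.

\begin{Lemma}\label{lemma.geometry}
\begin{itemize}
\item[(i)] For $x\in A$ and $y\in X$, we have $\min_i\big(e_i(y)-e_i(x)\big)\leqslant-d(x,y)/\sqrt n$.
\item[(ii)] For $y\in X$, we have $\delta_A(y)\leqslant-d(y,A)/\sqrt n$.
\item[(iii)] If $D,D'\in\cD$ and $D\leqslant D'$ on $A$, then $D+N\delta_A\leqslant D'$ on $X$ for all large $N$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) Assume $y\neq x$, and let $u$ be the direction of $y$ at $x$. The space of directions at $x$ is a spherical building, in which the directions tangent to $A$ form an apartment. Any apartment of a spherical building contains an antipode of any given point. Let $u'$ be an antipode of $u$ tangent to $A$. One of the $2n$ coordinate directions $s$ satisfies $\cos\angle(s,u')\geqslant1/\sqrt n$. Since $\angle(s,u)\geqslant\pi-\angle(s,u')$, we get $\cos\angle(s,u)\leqslant-1/\sqrt n$, and \eqref{eq.firstvar} gives the claim.

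(ii) Let $x$ be the projection of $y$ to $A$, and assume $y\neq x$. The direction of $y$ makes an angle at least $\pi/2$ with each direction tangent to $A$. Hence $e_i(y)\leqslant e_i(x)$ for all $i$, by \eqref{eq.firstvar}. Now sum over $i$ and use (i).

(iii) The function $D-D'$ is Lipschitz and non-positive on $A$. So it is bounded above by a multiple of $d(\cdot,A)$, and we apply (ii).
\end{proof}

We also need a special case of Ky Fan's minimax theorem \cite{Fan}. Let $\Delta_k\subset\R^k$ denote the simplex of probability vectors.

\begin{Lemma}\label{lemma.minimax}
Let $\varphi_1,\dots,\varphi_k$ be real concave functions on a non-empty convex subset $Y$ of $X$. There exists $\lambda\in\Delta_k$ such that $\sup_Y\sum_i\lambda_i\varphi_i=\sup_Y\min_i\varphi_i$.
\end{Lemma}

\begin{proof}
Let $s$ be the right-hand side. The inequality $\geqslant$ holds for every $\lambda$, so we may assume that $s$ is finite. Consider the set of $z\in\R^k$ for which some $y\in Y$ satisfies $z_i\leqslant\varphi_i(y)$ for all $i$. This set is convex and does not meet the open orthant $(s,\infty)^k$. A separating linear form has non-negative coefficients, and after normalization it is the required $\lambda$.
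\end{proof}

\noindent\textbf{(1.2)} We describe L-convex functions through their piecewise affine (Lov\'asz) extensions.

\begin{Def}A function $f:X\to\R\cup\{+\infty\}$ is \emph{L-convex} if it is convex, if $\dom f$ is a non-empty union of closed cells, and if $f$ is affine on each of these cells.
\end{Def}

Since $X$ may fail to be locally finite, the following estimate needs a proof.

\begin{Lemma}\label{lemma.lower}
Let $f$ be L-convex, let $x\in X$, and let $t$ be a real number with $t\leqslant f(x)$. There exists $C\geqslant0$ such that $f\geqslant t-C\,d(x,\cdot)$ on $X$. In particular, $f$ is lower semicontinuous and bounded below on bounded sets.
\end{Lemma}

\begin{proof}
Let $\sigma$ be a cell of maximal dimension in $\dom f$, and let $x_0$ be a point of its relative interior. Given $y\in\dom f$, choose an apartment $A$ containing $\sigma$ and $y$. The convex set $A\cap\dom f$ has the same dimension as $\sigma$, so it lies in the affine span of $\sigma$. Hence the segment from $y$ to $x_0$ extends beyond $x_0$, inside $\sigma$, by a length independent of $y$. Since $f$ is convex and bounded on $\sigma$, we get
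\begin{equation}\label{eq.linear}
f\geqslant f(x_0)-C_0\,d(x_0,\cdot)
\end{equation}
for some constant $C_0$.

There is $r>0$ such that, in each apartment containing $x$, every wall meeting the closed ball $B(x,r)$ passes through $x$. By \eqref{eq.linear}, the required inequality holds outside this ball for large $C$. Let $y\in\dom f$ with $0<d(x,y)\leqslant r$. The smallest closed cell containing $y$ lies in $\dom f$. It contains a segment of length $r$ which starts at $x$ and passes through $y$. Let $y'$ be the endpoint of this segment. Then $f(x)$ is finite and
$$f(y)-f(x)=\frac{d(x,y)}{r}\big(f(y')-f(x)\big).$$
We conclude by applying \eqref{eq.linear} to $y'$.
\end{proof}

\begin{Lemma}\label{lemma.exhaust}
The building $X$ is an increasing union of bounded convex sets $Y_k$, each of which is a union of closed cells.
\end{Lemma}

\begin{proof}
Fix a special vertex $o$. Normalize the roots of each apartment through $o$ so that they vanish at $o$ and the walls are their integer level sets. Let $Y_k$ be the intersection of the sets $\{\widetilde\alpha\geqslant-k\}$, over all these apartments and all their roots $\alpha$. Each of these sets is convex. It is a union of closed cells, because $\widetilde\alpha=\alpha\circ\rho$. The intersection of $Y_k$ with an apartment through $o$ lies in the polytope $\{|\alpha|\leqslant k\text{ for all }\alpha\}$, so $Y_k$ is bounded. Finally, the functions $\widetilde\alpha$ are uniformly Lipschitz, so the sets $Y_k$ cover $X$.
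\end{proof}

\noindent\textbf{(1.3)} We recall the flat theory in its polyhedral form. Let $A$ be an apartment. Consider a function $h:\Aff(A)\to\R$ which is convex, piecewise affine with finitely many pieces, and satisfies $h(\ell+c)=h(\ell)+c$ for constants $c$. Its subdifferentials
$$\partial h(\ell)=\{x\in A\,;\ h(\ell')\geqslant h(\ell)+\ell'(x)-\ell(x)\ \text{ for all }\ell'\}$$
are polytopes in $A$. We call $h$ \emph{flat M-convex} if each of them is a union of closed cells. Equivalently, each of them is an intersection of half-apartments, so that the derivative of $h$ at any point is determined by its derivatives along roots.

\begin{Lemma}\label{lemma.flat}
The Legendre transform is a bijection between flat M-convex functions on $\Aff(A)$ and L-convex functions with bounded domain on $A$.
\end{Lemma}

\begin{proof}
The Legendre transform is a bijection between the functions $h$ considered above and polyhedral convex functions $f$ with non-empty bounded domain. The polytope $\partial h(\ell)$ is the set where $\ell-f$ attains its maximum. These polytopes cover $\dom f$, and $f$ is affine on each of them. If they are unions of closed cells, then $f$ is L-convex. Conversely, let $f$ be L-convex. If $\ell-f$ attains its maximum at a relative interior point of a cell, then it is constant on that cell. So $\partial h(\ell)$ is a union of closed cells.
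\end{proof}

\section{Conjugacy in arbitrary type}

\noindent\textbf{(2.1)} Let $g:\cD\to\R$ be an increasing function, and let $A$ be an apartment. Since $\delta_A\leqslant0$, the limit
$$g_A(D)=\lim_{N\to\infty}g(D+N\delta_A)\in\R\cup\{-\infty\}$$
exists and satisfies $g_A\leqslant g$. By Lemma \ref{lemma.geometry}\,(iii),
\begin{equation}\label{eq.restriction}
D\leqslant D'\text{ on }A\quad\Longrightarrow\quad g_A(D)\leqslant g_A(D').
\end{equation}
In particular, $g_A(D)$ depends only on the restriction of $D$ to $A$. By the same lemma, it does not depend on the coordinates chosen on $A$. We define $h_A$ on $\Aff(A)$ by $h_A(\ell)=g_A(\widetilde\ell)$.

\begin{Def}\label{def.M}
A function $g:\cD\to\R$ is \emph{elementary M-convex} if it satisfies the following axioms.
\begin{itemize}
\item[(M1)] It is increasing, and $g(D+c)=g(D)+c$ for constants $c$.
\item[(M2)] \emph{Ultrametric inequality.} If $u,u_1,\dots,u_k$ are horofunctions such that $u\geqslant\min_iu_i$ on $X$, then for all $D\in\cD$
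$$g(D+u)\geqslant\inf_{\lambda\in\Delta_k}g\Big(D+\sum_i\lambda_iu_i\Big).$$
\item[(M3)] For each apartment $A$, the function $h_A$ is flat M-convex or identically $-\infty$.
\item[(M4)] We have $g=\sup_Ag_A$.
\end{itemize}
A function $\cD\to\R\cup\{+\infty\}$ is \emph{M-convex} if it is not identically $+\infty$ and is the limit of an increasing sequence of elementary M-convex functions.
\end{Def}

\begin{Thm}\label{thm.general}
The transforms $f\mapsto f^*$ and $g\mapsto g^*$ are mutually inverse bijections between L-convex functions on $X$ and M-convex functions on $\cD$. The conjugate of an L-convex function with bounded domain is elementary.
\end{Thm}

The proof occupies the rest of this section.

\medskip
\noindent\textbf{(2.2)} We begin with the existence of subgradients.

\begin{Prop}\label{prop.biconjugate}
Let $f$ be L-convex, let $x$ be a point of an apartment $A$, and let $t$ be a real number with $t\leqslant f(x)$. There exists $D\in\cD(A)$ such that $D\leqslant f$ and $D(x)=t$. Consequently $f^*\not\equiv+\infty$ and $f^{**}=f$.
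\end{Prop}

\begin{proof}
Let $C$ be given by Lemma \ref{lemma.lower}, and set $D_i=t+C\sqrt n\,(e_i-e_i(x))$. By Lemma \ref{lemma.geometry}\,(i) we have $\min_i(D_i-f)\leqslant0$ on $\dom f$. By Lemma \ref{lemma.minimax}, some convex combination $D$ of the $D_i$ satisfies $D\leqslant f$, and clearly $D(x)=t$. Then $f^*(D)\leqslant0$, so $f^{**}(x)\geqslant t$. The inequality $f^{**}\leqslant f$ is formal.
\end{proof}

\begin{Prop}\label{prop.direct}
If $f$ is L-convex with bounded domain, then $g=f^*$ is elementary M-convex.
\end{Prop}

\begin{proof}
By Lemma \ref{lemma.lower}, each function $D-f$ is bounded above, so $g$ is real-valued. Axiom (M1) is clear. In the situation of (M2) we have
$$g(D+u)\geqslant\sup_{\dom f}\ \min_i\,(D+u_i-f),$$
and Lemma \ref{lemma.minimax} gives the required inequality.

We now claim that
\begin{equation}\label{eq.penalty}
g_A(D)=\sup_{x\in A}\big(D(x)-f(x)\big).
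\end{equation}
The inequality $\geqslant$ holds because $\delta_A$ vanishes on $A$. Conversely, let $s<g_A(D)$ be a real number. For each integer $N\geqslant1$ there is $y_N\in\dom f$ such that
$$D(y_N)+N\delta_A(y_N)-f(y_N)>s .$$
Since $D-f$ is bounded above, Lemma \ref{lemma.geometry}\,(ii) shows that $d(y_N,A)\to0$. The sequence $(y_N)$ is bounded, so a subsequence converges to a point $x\in A$. Since $f$ is lower semicontinuous and $\delta_A\leqslant0$, we get $D(x)-f(x)\geqslant s$. This proves \eqref{eq.penalty}.

The restriction of $f$ to $A$ is identically $+\infty$, or L-convex with bounded domain. So (M3) follows from \eqref{eq.penalty} and Lemma \ref{lemma.flat}. Axiom (M4) follows from \eqref{eq.penalty}, because the apartments cover $X$.
\end{proof}

\noindent\textbf{(2.3)} The converse is a gluing statement.

\begin{Prop}\label{prop.converse}
If $g$ is elementary M-convex, then $f=g^*$ is L-convex and $f^*=g$.
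\end{Prop}

\begin{proof}
For each apartment $A$, let $f_A(x)=\sup_\ell\big(\ell(x)-h_A(\ell)\big)$ be the flat conjugate of $h_A$. By (M3) and Lemma \ref{lemma.flat}, it is identically $+\infty$, or it is L-convex on $A$ with bounded domain and with conjugate $h_A$.

\smallskip
\emph{First step} --- \emph{The restriction of $f$ to $A$ is $f_A$.}

Let $x\in A$. For all $\ell$ and $N$ we have $\ell(x)-g(\widetilde\ell+N\delta_A)\leqslant f(x)$. Hence $f_A(x)\leqslant f(x)$.

Conversely, let $D\in\cD$ and $\varepsilon>0$, and write $D$ as a sum of horofunctions. Let $u$ be one of the summands, with Lipschitz constant $C$. By Lemma \ref{lemma.geometry}\,(i),
$$u\geqslant u(x)-C\,d(x,\cdot)\geqslant\min_i\Big(u(x)+C\sqrt n\,\big(e_i-e_i(x)\big)\Big).$$
By (M2) we can replace $u$ by a convex combination of the horofunctions on the right, while increasing the value of $g$ by an arbitrarily small amount. This combination belongs to $\cD(A)$ and has the same value at $x$ as $u$. We treat the summands one after the other. This produces $D'\in\cD(A)$ with $D'(x)=D(x)$ and $g(D')\leqslant g(D)+\varepsilon$.

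The restriction $\ell$ of $D'$ to $A$ is affine, and $h_A(\ell)=g_A(D')\leqslant g(D')$. Therefore
$$D(x)-g(D)\leqslant\ell(x)-h_A(\ell)+\varepsilon\leqslant f_A(x)+\varepsilon .$$
It follows that $f(x)\leqslant f_A(x)$.

\smallskip
\emph{Second step} --- \emph{We have $f^*=g$.}

The inequality $f^*\leqslant g$ is formal. By (M4), it remains to prove that $g_A(D)\leqslant f^*(D)$ for all $A$ and $D$. The restriction of $D$ to $A$ is a finite concave function.

Suppose first that $h_A\equiv-\infty$. Choose an affine function $\ell\geqslant D$ on $A$. Then $g_A(D)\leqslant h_A(\ell)=-\infty$, by \eqref{eq.restriction}.

Otherwise, set $s=\max_A(D-f_A)$. By the separation theorem in the affine space $A$, there is an affine function $\ell$ with $D\leqslant\ell\leqslant f_A+s$ on $A$. Using \eqref{eq.restriction} and the first step, we obtain
$$g_A(D)\leqslant h_A(\ell)=\max_A(\ell-f_A)\leqslant s\leqslant f^*(D).$$

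\smallskip
\emph{Third step} --- \emph{The function $f$ is L-convex.}

Since $f^*=g$ is real-valued, $f$ is not identically $+\infty$. Any two points of $X$ lie in an apartment, and so does any cell. The claim therefore follows from the first step.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.general}]
Let $f$ be L-convex. Define $f_k$ to be $f$ on the set $Y_k$ of Lemma \ref{lemma.exhaust} and $+\infty$ elsewhere. For large $k$ this function is L-convex with bounded domain, and $f^*$ is the increasing limit of the functions $f_k^*$. By Propositions \ref{prop.direct} and \ref{prop.biconjugate}, $f^*$ is M-convex and $f^{**}=f$.

Conversely, let $g\not\equiv+\infty$ be the increasing limit of elementary M-convex functions $g_k$. By Proposition \ref{prop.converse}, the functions $g_k^*$ form a decreasing sequence of L-convex functions. Their infimum $f$ satisfies $f^*=\sup_kg_k^{**}=g$. If $g(D)$ is finite, then $f\geqslant D-g(D)$, so $f$ does not take the value $-\infty$. Being a decreasing limit of L-convex functions, $f$ is therefore L-convex. Finally $g^*=f^{**}=f$.
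\end{proof}

\section{The exchange axiom in type A}

In this section $X$ is a building of type $\widetilde{A}_{n-1}$, and all functions take values in $\Z\cup\{\pm\infty\}$.

\medskip
\noindent\textbf{(3.1)} We use Hirai's description of these buildings \cite{Hi3}. The vertex set of $X$ is the quotient of a modular lattice $\cL$ by an automorphism, which we write $L\mapsto L+1$. The lattice $\cL$ is a union of sublattices, again called apartments. Each of them is identified with $\Z^n$, in such a way that the automorphism adds $(1,\dots,1)$ and unit steps are covering relations of $\cL$. Any two elements lie in a common apartment.

Consequently, intervals in $\cL$ have finite length, and for all $L,M$ we have $L\leqslant M+k$ when $k$ is large. There is a rank function $\vol:\cL\to\Z$, which satisfies
$$\vol(L\vee M)+\vol(L\wedge M)=\vol L+\vol M,\qquad\vol(L+1)=\vol L+n .$$
In the setting of the introduction, $\cL$ is the set of $\cO$-lattices in $V$ and $L+1=\pi^{-1}L$. The lattice spanned by a basis $B$ has rank $-\val\det B$. We call this the \emph{linear case}.

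We need a set $\cV$ of \emph{vectors}, with a bijection $\pi:\cV\to\cV$, a pairing $(v,L)\mapsto|v|_L\in\Z$, and distinguished $n$-tuples called \emph{frames}. We say that $L$ \emph{contains} $v$ if $|v|_L\leqslant0$. Only the following two properties will be used.
\begin{itemize}
\item[(V1)] We have $|v|_{L\wedge M}=\max(|v|_L,|v|_M)$ and $|v|_{L+1}=|\pi v|_L=|v|_L-1$.
\item[(V2)] For each frame $B=(b_i)$ there is a least element $L_B$ containing $B$, and every element of $\cL$ has this form. Set $\vol B=\vol L_B$. For $k_i\in\Z$, the tuple $(\pi^{k_i}b_i)$ is a frame, of volume $\vol B-\sum_i k_i$.
\end{itemize}

In the linear case we take $\cV=V\smallsetminus\{0\}$, and frames are bases. In general, a vector $v$ is given by an apartment $\Z^n$, an index $i$ and an integer $k$, and $\pi$ replaces $k$ by $k-1$. Let $P_N$ be the point of the apartment with $i$-th coordinate $k$ and all other coordinates $-N$. We set
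$$|v|_L=\min\{j\in\Z\,;\ P_N\leqslant L+j\ \text{ for all large }N\}.$$
This is an integer. Indeed $P_0\leqslant L+j$ for large $j$, whereas $L+j\leqslant P_0-1$ for very negative $j$, and no $P_N$ lies below $P_0-1$. Property (V1) is immediate. A frame consists of the $n$ vectors given by an apartment and the coordinates of one of its points $P$. For large $N$, the point $P$ is the join of the $n$ corresponding points $P_N$. This gives (V2).

By (V1), the function $L\mapsto|v|_L$ is decreasing, and hence submodular. Applying (V2) to the frame $(\pi^{|b|_L}b)_{b\in B}$, which is contained in $L$, we get
\begin{equation}\label{eq.hadamard}
\vol L+\sum_{b\in B}|b|_L\geqslant\vol B,\qquad\text{with equality if }L=L_B .
\end{equation}
For a tuple $S$ of vectors, we abbreviate $|S|_L=\sum_{v\in S}|v|_L$.

\begin{Def}
A function $f:\cL\to\Z\cup\{+\infty\}$ is \emph{L-convex of degree $r$} if it is submodular, is not identically $+\infty$, and satisfies $f(L+1)=f(L)+r$.
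\end{Def}

This is Hirai's definition. The function $f-\frac rn\vol$ descends to the vertices of $X$, and submodularity amounts to convexity of its piecewise affine extension \cite{Hi2}. We shall not use this equivalence. An increasing L-convex function is finite everywhere and has degree $r\geqslant0$.

We say that a vector $v$ \emph{depends on} $v_1,\dots,v_k$ if every $L\in\cL$ containing $v_1,\dots,v_k$ contains $v$. In the linear case this means that $v\in\sum_i\cO v_i$.

\begin{Def}
An \emph{M-form of degree $r\geqslant0$} is a symmetric function $\omega:\cV^r\to\Z\cup\{-\infty\}$ satisfying the following axioms.
\begin{itemize}
\item[(E1)] We have $\omega(\pi v,S)=\omega(v,S)-1$. If $v$ depends on $v_1,\dots,v_k$, then $\omega(v,S)\leqslant\max_i\omega(v_i,S)$.
\item[(E2)] For $1\leqslant k\leqslant r$, $S\in\cV^{r-k}$ and $u,w\in\cV^k$, there is an index $j$ such that
$$\omega(S,u)+\omega(S,w)\leqslant\omega(S,u')+\omega(S,w'),$$
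where $u'$ and $w'$ are obtained from $u$ and $w$ by exchanging $u_1$ and $w_j$.
\end{itemize}
It is \emph{trivial} if it is identically $-\infty$.
\end{Def}

In the linear case, give $\omega$ the value $-\infty$ on tuples containing $0$. Then (E1) says that $\omega$ is a seminorm in each variable, and we recover the definition of the introduction.

\medskip
\noindent\textbf{(3.2)} We recall Murota's theorem. Let $E$ be a finite set. A function $\gamma:\Z^E\to\Z\cup\{+\infty\}$ with non-empty domain is \emph{L-convex} if it is submodular and $\gamma(p+\mathbf 1)=\gamma(p)+r$ for some integer $r$. A function $h:\Z^E\to\Z\cup\{-\infty\}$ with non-empty domain is \emph{M-concave} if, for all $x,y\in\dom h$ and all $e$ with $x(e)>y(e)$, there is $e'$ with $y(e')>x(e')$ such that
$$h(x)+h(y)\leqslant h(x-\chi_e+\chi_{e'})+h(y+\chi_e-\chi_{e'}).$$

\begin{Thm}[{\cite[Theorem 8.12]{Mu}}]\label{thm.murota}
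The formulas
$$h(x)=\inf_p\big(\gamma(p)-\langle x,p\rangle\big),\qquad\gamma(p)=\sup_x\big(h(x)+\langle x,p\rangle\big)$$
are mutually inverse bijections between L-convex and M-concave functions on $\Z^E$.
\end{Thm}

Let $\omega$ be a symmetric function on $\cV^r$, and let $E\subset\cV$ be finite. For $x\in\Z_{\geqslant0}^E$ with coordinate sum $r$, let $\omega_E(x)$ be the value of $\omega$ on a tuple containing each $e\in E$ exactly $x(e)$ times. For all other $x\in\Z^E$, set $\omega_E(x)=-\infty$.

\begin{Lemma}\label{lemma.exchange}
Axiom {\rm(E2)} holds for tuples from $E$ if and only if $\omega_E$ is M-concave or identically $-\infty$.
\end{Lemma}

\begin{proof}
Assume (E2), and let $x,y,e$ be as in the definition of M-concavity. Let $S$, $u$ and $w$ have multiplicities $x\wedge y$, $x-x\wedge y$ and $y-x\wedge y$, with $u_1=e$. Then $e'=w_j$ is as required.

Conversely, let $x$ and $y$ be the multiplicities of $(S,u)$ and $(S,w)$. We may assume that both lie in $\dom\omega_E$. If $u_1$ occurs in $w$, exchange it with itself. Otherwise $x(u_1)>y(u_1)$. M-concavity then provides an element $e'$, which occurs in $w$ because $y(e')>x(e')$.
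\end{proof}

Now let $E\subset\cV$ be a finite set containing a frame, and let $p\in\Z^E$. The set of elements of $\cL$ which contain all the vectors $\pi^{-p(e)}e$ is non-empty, stable under meets and bounded below. Hence it has a least element $L_p$, which is characterized by
\begin{equation}\label{eq.galois}
L_p\leqslant L\quad\Longleftrightarrow\quad|e|_L\leqslant-p(e)\ \text{ for all }e\in E .
\end{equation}
It follows that
\begin{equation}\label{eq.membrane}
L_{p\vee q}=L_p\vee L_q,\qquad L_{p\wedge q}\leqslant L_p\wedge L_q,\qquad L_{p+\mathbf 1}=L_p+1 .
\end{equation}
For $L\in\cL$, define $p_L\in\Z^E$ by $p_L(e)=-|e|_L$. Then $L_{p_L}\leqslant L$, with equality if $E$ contains a frame $B$ such that $L_B=L$.

\begin{Lemma}\label{lemma.restriction}
Let $f$ be increasing and L-convex of degree $r$. For $S\in\cV^r$, set $\omega(S)=\inf_L\big(f(L)+|S|_L\big)$. If $E$ is finite and contains a frame, then $\omega_E$ is M-concave and
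\begin{equation}\label{eq.inverse}
f(L_p)=\max_x\big(\omega_E(x)+\langle x,p\rangle\big)\qquad(p\in\Z^E).
\end{equation}
\end{Lemma}

\begin{proof}
Since $f$ is increasing, \eqref{eq.membrane} shows that $\gamma(p)=f(L_p)$ is L-convex on $\Z^E$. By Theorem \ref{thm.murota}, it suffices to check that its conjugate $h$ equals $\omega_E$.

If the coordinate sum of $x$ is not $r$, translating $p$ along $\mathbf 1$ shows that $h(x)=-\infty$. If $x(e)<0$ for some $e$, we get the same conclusion by letting $p(e)$ tend to $-\infty$, because $\gamma$ is increasing.

Otherwise $x$ is the multiplicity vector of a tuple $S$. By \eqref{eq.galois} we have $|S|_{L_p}\leqslant-\langle x,p\rangle$ for all $p$, so $\omega(S)\leqslant h(x)$. On the other hand, for all $L$,
$$\gamma(p_L)-\langle x,p_L\rangle=f(L_{p_L})+|S|_L\leqslant f(L)+|S|_L ,$$
so $h(x)\leqslant\omega(S)$.
\end{proof}

\noindent\textbf{(3.3)} For an L-convex function $F$, we define its \emph{envelope} by $\widehat F(L)=\inf_{M\geqslant L}F(M)$.

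\begin{Lemma}\label{lemma.envelope}
Let $F$ be L-convex of degree $m$. Then $\widehat F$ is either identically $-\infty$, or increasing and L-convex of degree $m$. For every $S\in\cV^m$,
$$\inf_L\big(F(L)+|S|_L\big)=\inf_L\big(\widehat F(L)+|S|_L\big).$$
\end{Lemma}

\begin{proof}
The function $\widehat F$ is increasing and satisfies $\widehat F(L+1)=\widehat F(L)+m$. It never takes the value $+\infty$, because every $L$ lies below a translate of an element of $\dom F$. If it takes the value $-\infty$ once, it is therefore identically $-\infty$. If $M\geqslant L$ and $M'\geqslant L'$, then $M\vee M'\geqslant L\vee L'$ and $M\wedge M'\geqslant L\wedge L'$, which gives submodularity. The last assertion holds because $\widehat F\leqslant F$, and $|S|_M\leqslant|S|_L$ whenever $M\geqslant L$.
\end{proof}

\begin{Thm}\label{thm.monotone}
The formulas
$$\omega(S)=\inf_L\big(f(L)+|S|_L\big),\qquad f(L)=\max\{\omega(S)\,;\ S\in\cV^r\text{ contained in }L\}$$
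are mutually inverse bijections between increasing L-convex functions of degree $r$ and non-trivial M-forms of degree $r$. The maximum is attained on a tuple taken from any frame $B$ with $L_B=L$.
\end{Thm}

\begin{proof}
\emph{First step} --- \emph{From $f$ to $\omega$.}

By Lemmas \ref{lemma.restriction} and \ref{lemma.exchange}, $\omega$ is non-trivial and satisfies (E2). If $S$ is contained in $L$, then $\omega(S)\leqslant f(L)$. Formula \eqref{eq.inverse}, applied with $E=B$ and $p=0$, shows that equality holds for some tuple taken from $B$. So $f$ is recovered from $\omega$ as claimed.

The first part of (E1) follows from (V1). For the second part, fix $S\in\cV^{r-1}$ and set $N(v)=\omega(v,S)$. The function $F(L)=f(L)+|S|_L$ is L-convex of degree $1$, and Lemma \ref{lemma.envelope} gives
$$N(v)=\inf_L\big(\widehat F(L)+|v|_L\big).$$
If $\widehat F\equiv-\infty$ there is nothing to prove. Otherwise, suppose that $v$ depends on $v_1,\dots,v_k$. Let $E$ consist of these $k$ vectors and of a frame. Define $p\in\Z^E$ to be $0$ on the $v_i$ and $-t$ on the other elements. Then $L_p$ contains $v$. Formula \eqref{eq.inverse}, applied to $\widehat F$, gives
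$$N(v)\leqslant\widehat F(L_p)=\max_{e\in E}\big(N(e)+p(e)\big).$$
Letting $t$ tend to $+\infty$, we obtain $N(v)\leqslant\max_iN(v_i)$.

\smallskip
\emph{Second step} --- \emph{From $\omega$ to $f$.}

Let $\omega$ be a non-trivial M-form, and let $f(L)$ be the supremum of $\omega(S)$ over the tuples $S$ contained in $L$. This function is increasing, and $f(L+1)=f(L)+r$.

Let $E$ be finite and contain a frame. By definition of $L_p$, every vector contained in $L_p$ depends on the vectors $\pi^{-p(e)}e$. Applying (E1) to each variable in turn, we see that \eqref{eq.inverse} holds for $f$ and $\omega$. Every tuple is contained in some $L_p$, and $\omega$ is non-trivial, so $\omega_E\not\equiv-\infty$. Hence $\omega_E$ is M-concave, by Lemma \ref{lemma.exchange}. By Theorem \ref{thm.murota}, the function $p\mapsto f(L_p)$ is finite and L-convex, with conjugate $\omega_E$.

Given $L,M\in\cL$, choose $E$ containing frames for $L$, $M$ and $L\wedge M$. Set $p=p_L$ and $q=p_M$. By (V1) we have $p\wedge q=p_{L\wedge M}$. Therefore
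$$L_p=L,\qquad L_q=M,\qquad L_{p\wedge q}=L\wedge M,\qquad L_{p\vee q}=L\vee M .$$
Thus $f$ is finite and submodular, and so it is L-convex.

Let $\omega'$ be the M-form attached to $f$ in the first step. By Lemma \ref{lemma.restriction} and Theorem \ref{thm.murota}, both $\omega_E$ and $\omega'_E$ are the conjugate of $p\mapsto f(L_p)$. Since $E$ is arbitrary, $\omega'=\omega$.
\end{proof}

\noindent\textbf{(3.4)} We now drop the assumption that $f$ is increasing. Let $f$ be L-convex of degree $r$. For each integer $d$ with $r+nd\geqslant0$, we set
\begin{equation}\label{eq.system}
\omega_d(S)=\inf_L\big(f(L)+d\vol L+|S|_L\big)\qquad(S\in\cV^{r+nd}).
\end{equation}
In the linear case, $L\mapsto-|v|_L-\frac1n\vol L$ is a horofunction on $X$. So the functions $-\omega_d$ are restrictions of the conjugate of $f-\frac rn\vol$ in the sense of Section 2.

\begin{Def}
An \emph{M-system of degree $r$} is a sequence of M-forms $\omega_d$ of degrees $r+nd\geqslant0$, not all trivial, such that
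\begin{itemize}
\item[(E3)] $\omega_d(S)=\inf_B\big(\omega_{d+1}(S,B)-\vol B\big)$, where $B$ runs over all frames.
\end{itemize}
\end{Def}

\begin{Thm}\label{thm.typeA}
Formula \eqref{eq.system} is a bijection between L-convex functions of degree $r$ and M-systems of degree $r$. Its inverse is given by
\begin{equation}\label{eq.inversesystem}
f(L)=\sup_{d,S}\big(\omega_d(S)-d\vol L-|S|_L\big),
\end{equation}
and the supremum is attained when $f(L)$ is finite.
\end{Thm}

For $M\geqslant L$ we write $[M:L]=\vol M-\vol L$.

\begin{Lemma}\label{lemma.lipschitz}
Let $f$ be L-convex, and let $L\in\dom f$. There is an integer $C$ such that $f(M)\geqslant f(L)-C\,[M:L]$ for all $M\geqslant L$.
\end{Lemma}

\begin{proof}
The domain of $f$ is a sublattice of $\cL$. Choose a maximal chain $L=P_0<\dots<P_m=L+1$ in this sublattice, and extend it by $P_{i+m}=P_i+1$. Let $C$ be the maximum of the numbers $|f(P_i)-f(P_{i-1})|$.

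Let $M\geqslant L$ lie in $\dom f$, and set $M_i=M\wedge P_i$. This sequence increases from $L$ to $M$. Since $M_i\wedge P_{i-1}=M_{i-1}$, submodularity gives
$$f(M_i)-f(M_{i-1})\geqslant f(M_i\vee P_{i-1})-f(P_{i-1}).$$
By maximality of the chain, $M_i\vee P_{i-1}$ is $P_{i-1}$ or $P_i$. So the right-hand side is at least $-C$. There are at most $[M:L]$ indices with $M_i\neq M_{i-1}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.typeA}]
\emph{First step} --- \emph{From $f$ to $(\omega_d)$.}

Let $F_d$ be the envelope of $f+d\vol$. By Lemma \ref{lemma.envelope} and Theorem \ref{thm.monotone}, $\omega_d$ is the M-form attached to $F_d$, and it is trivial exactly when $F_d\equiv-\infty$. Axiom (E3) follows from \eqref{eq.hadamard} by interchanging the infima over $B$ and $L$. Set
$$f_d(L)=F_d(L)-d\vol L=\inf_{M\geqslant L}\big(f(M)+d\,[M:L]\big).$$
If $L\in\dom f$, then $f_d(L)=f(L)$ for large $d$, by Lemma \ref{lemma.lipschitz}. In particular $F_c$ is finite for some $c$, so $(\omega_d)$ is an M-system. If $L\notin\dom f$, only elements $M>L$ contribute to the infimum. Then $f_d(L)\geqslant f_c(L)+d-c$ for $d\geqslant c$, and this tends to $+\infty$. Thus $f=\sup_df_d$.

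By Theorem \ref{thm.monotone}, a finite value $F_d(L)$ is the maximum of $\omega_d(S)-|S|_L$ over all $S$. This proves \eqref{eq.inversesystem} and the assertion about attainment. In particular the map $f\mapsto(\omega_d)$ is injective.

\smallskip
\emph{Second step} --- \emph{From $(\omega_d)$ to $f$.}

Let $(\omega_d)$ be an M-system. Choose $c$ such that $\omega_c$ is non-trivial. By (E3), $\omega_d$ is non-trivial for all $d\geqslant c$. For such $d$, let $F_d$ be the increasing L-convex function attached to $\omega_d$ by Theorem \ref{thm.monotone}, and set $f_d=F_d-d\vol$. By (E3) and \eqref{eq.hadamard},
$$\omega_d(S)=\inf_L\big(F_{d+1}(L)-\vol L+|S|_L\big).$$
By Lemma \ref{lemma.envelope} and Theorem \ref{thm.monotone}, it follows that $F_d$ is the envelope of $F_{d+1}-\vol$. In other words,
\begin{equation}\label{eq.step}
f_d(L)=\min_{M\geqslant L}\big(f_{d+1}(M)+d\,[M:L]\big).
\end{equation}
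The minimum is attained because we are minimizing integers which are bounded below. In particular $f_d\leqslant f_{d+1}$. Let $f$ be the limit of this increasing sequence. It is submodular and satisfies $f(L+1)=f(L)+r$. We must show that it is finite somewhere and that it gives back $(\omega_d)$.

We first observe that
\begin{equation}\label{eq.stable}
f_d(M)=f_{d+1}(M)\quad\Longrightarrow\quad f_{d+1}(M)=f_{d+2}(M).
\end{equation}
Indeed, choose $M'\geqslant M$ such that $f_{d+1}(M)=f_{d+2}(M')+(d+1)[M':M]$. Then
$$f_d(M)\leqslant f_{d+1}(M')+d\,[M':M]\leqslant f_{d+2}(M')+d\,[M':M]=f_{d+1}(M)-[M':M].$$
So the hypothesis of \eqref{eq.stable} forces $M'=M$, which gives its conclusion.

Now let $M$ attain the minimum in \eqref{eq.step}. Since $F_d$ is increasing, we have $f_d(L)\leqslant f_d(M)+d\,[M:L]$. Hence $f_{d+1}(M)\leqslant f_d(M)$, and equality holds. By \eqref{eq.stable} and induction, $f(M)=f_{d+1}(M)$. Thus $f$ is finite at $M$, so it is L-convex. Since $f\geqslant f_{d+1}$ everywhere, \eqref{eq.step} now gives
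$$f_d(L)=\min_{M\geqslant L}\big(f(M)+d\,[M:L]\big).$$
So $F_d$ is the envelope of $f+d\vol$. The M-system attached to $f$ therefore agrees with $(\omega_d)$ for $d\geqslant c$. Both systems satisfy (E3), so they agree for all $d$.
\end{proof}

\begin{Rk}
Integrality of $f$ is needed for (E1). In the linear case with $n=2$, fix a basis $(b_1,b_2)$. Let $f=\frac12\vol$ on the lattices $\cO\pi^{i}b_1+\cO\pi^{j}b_2$ with $|i-j|\leqslant1$, and let $f=+\infty$ elsewhere. This function is submodular of degree $1$. Its conjugate takes the value $-\frac12$ at $b_1$ and at $b_2$, and the value $0$ at $b_1+b_2$. So it is not ultrametric. For real-valued functions one has only the fractional inequality (M2).
\end{Rk}

\section{Complements}

\noindent\textbf{(4.1)} We keep the setting of Section 3. Conjugacy turns sums into convolutions, and this gives an integral min-max theorem.

\begin{Thm}\label{thm.fenchel}
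Let $f_1$ and $f_2$ be increasing L-convex functions of degrees $r_1$ and $r_2$, with M-forms $\omega^1$ and $\omega^2$. For every $S\in\cV^{r_1+r_2}$,
$$\inf_L\big(f_1(L)+f_2(L)+|S|_L\big)=\max\big(\omega^1(S_1)+\omega^2(S_2)\big),$$
where the maximum is taken over all ways of splitting $S$ into two tuples $S_1$ and $S_2$ of lengths $r_1$ and $r_2$.
\end{Thm}

\begin{proof}
Choose a finite set $E$ containing $S$ and a frame. The convolution
$$h(x)=\max_{y+z=x}\big(\omega^1_E(y)+\omega^2_E(z)\big)$$
of two M-concave functions with finite domains is M-concave \cite[Theorem 6.13]{Mu}. By \eqref{eq.inverse}, its conjugate is $p\mapsto f_1(L_p)+f_2(L_p)$. Let $\omega$ be the M-form of $f_1+f_2$. By Lemma \ref{lemma.restriction}, $\omega_E$ has the same conjugate as $h$. Hence $h=\omega_E$, by Theorem \ref{thm.murota}.
\end{proof}

\noindent\textbf{(4.2)} We give two illustrations in the linear case.

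\begin{Ex}
Let $A_1,\dots,A_k:V\to K^r$ be linear maps whose images span $K^r$. The function $f(L)=\vol(A_1L+\dots+A_kL)$ is increasing and L-convex of degree $r$. Its M-form is
$$\omega(v_1,\dots,v_r)=\max_{j_1,\dots,j_r}\big(-\val\det(A_{j_1}v_1,\dots,A_{j_r}v_r)\big).$$
Indeed, the right-hand side is a seminorm in each variable. On a finite set $E$, it is an aggregation of the valuated matroid of the vectors $A_je$, so it is M-concave \cite[Theorem 6.13]{Mu}. Its maximum over tuples contained in $L$ is $f(L)$. We conclude by Theorem \ref{thm.monotone}.
\end{Ex}

For $r=1$ the exchange axiom is empty, and an M-form is just a seminorm. Over a complete field, an integer-valued norm on a finite-dimensional space is the norm of a lattice. Theorem \ref{thm.monotone} therefore classifies the functions of degree one.

\begin{Cor}
Assume that $K$ is complete. The increasing L-convex functions of degree $1$ are exactly the functions
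$$L\longmapsto\min\{k\in\Z\,;\ \pi^kL\text{ maps into }\Lambda\},$$
where $\Lambda$ is a lattice in a non-zero quotient $V/W$.
\end{Cor}

Up to additive constants, these functions thus correspond to the vertices of all strata of the seminorm compactification of the building, as described in \cite{We} and \cite[Section 3]{RTW}.

\medskip
\noindent\textbf{(4.3)} Axiom (M3) concerns one apartment at a time, whereas (E2) concerns arbitrary finite sets of vectors. We close by showing that this global form of M-convexity persists in type C.

Let $X$ be of type $\widetilde{C}_n$. Identify its apartments with $\R^n$, with walls $x_i\in\Z$ and $x_i\pm x_j\in2\Z$. The vertices are the points of $\Z^n$. Changes of charts are composed of signed permutations and translations by $2\Z^n$. A \emph{coordinate horofunction} is a horofunction extending a function $\pm x_i+2k$, with $k\in\Z$, on some apartment.

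\begin{Prop}\label{prop.typeC}
Let $f$ be L-convex on $X$ with bounded domain, and let $u_1,\dots,u_m$ be any coordinate horofunctions. The function $a\mapsto f^*(\sum_ia_iu_i)$ on $\R_{\geqslant0}^m$, extended by $+\infty$ to $\R^m$, is the Legendre transform of an L-convex function on the Coxeter complex of type $\widetilde{C}_m$.
\end{Prop}

\begin{proof}
The function in question is the Legendre transform of
$$\varphi(y)=\inf\{f(x)\,;\ u_i(x)\geqslant y_i\text{ for all }i\}\qquad(y\in\R^m).$$
The function $\varphi$ is convex, because $f$ is convex and the $u_i$ are concave. It is bounded below, by Lemma \ref{lemma.lower}.

For $0<\theta<1$ and $t\in\R$, let $R_\theta(t)$ be the odd integer nearest to $t$ if $d(t,2\Z)>\theta$, and the even integer nearest to $t$ otherwise. The map $R_\theta$ is increasing, and it commutes with $t\mapsto\pm t+2k$. Applied to each coordinate, it therefore defines maps $R_\theta$ on $\R^m$ and on $X$. For uniformly distributed $\theta$, the point $R_\theta(x)$ runs over the vertices of the smallest simplex containing $x$, with probabilities equal to the barycentric coordinates of $x$.

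On each simplex of $X$, the function $u_i$ is a signed coordinate plus an even integer, by (1.1). Hence $u_i(R_\theta x)=R_\theta(u_i(x))$. If $u_i(x)\geqslant y_i$ for all $i$, we deduce that
$$f(x)=\int_0^1f(R_\theta x)\,d\theta\geqslant\int_0^1\varphi(R_\theta y)\,d\theta .$$
Thus $\varphi(y)\geqslant\int_0^1\varphi(R_\theta y)\,d\theta$, and convexity gives the reverse inequality. So $\varphi$ is the piecewise affine extension of its values at the vertices, and it is L-convex.
\end{proof}

\end{document}
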